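\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\title{Sidon systems of large sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $F_k(N)$ be the largest size of a family of $k$-subsets of $\{1,\dots,N\}$ in which each sumset $A+B$ determines the pair $\{A,B\}$. For fixed $k\ge3$ it is known that $F_k(N)\sim\binom{N-1}{k-1}$. We show that this formula holds for all $3\le k\le N^c$, that $F_k(N)=\binom{N-1}{k-1}^{1-o(1)}$ as long as $k\le N\exp(-\omega(\sqrt{\log N}))$, and that the exponent drops to $2/3$ while $k$ is still $o(N)$. The threshold is governed by the size of the largest tricoloured sum-free set of integers. For sets of unrestricted size, we express the logarithm of the size of the largest $B_h$ system in terms of multicoloured sum-free sets, up to a factor $O(\log N)$.
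\end{abstract}

\section{Introduction and Results}

In a Sidon set, two elements can be recovered from their sum. Cilleruelo, Serra and W\"otzel~\cite{CSW} asked how large a family of sets can be if two members can be recovered from their sumset.

\begin{defn}
A family of nonempty finite subsets of an abelian group is a \emph{$B_h$ system} if the sumset $A_1+\dots+A_h$ of any $h$ members determines the multiset $\{A_1,\dots,A_h\}$. A $B_2$ system is a \emph{Sidon system}. We write $F^{(h)}(N)$ for the largest size of a $B_h$ system of subsets of $[N]=\{1,\dots,N\}$, and $F_k^{(h)}(N)$ if all members must have $k$ elements. We put $F_k=F_k^{(2)}$.
\end{defn}

It was proved in~\cite{CSW} that
\begin{equation}\label{eq:csw}
F_k(N)\le\binom{N-1}{k-1}+N-k\qquad(2\le k<N).
\end{equation}
The binomial coefficient counts the $k$-subsets of $[N]$ up to translation. That paper conjectured that \eqref{eq:csw} is asymptotically sharp for each fixed $k$, and W\"otzel~\cite{W} proved this.

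Here $k$ may grow with $N$. The construction in~\cite{CSW} then gives about $(N/4k^2)^{k-1}$ sets, which is trivial for $k\ge\sqrt N$. Beyond that point the $k^2$ sums in $A+B$ must start to collide, and soon afterwards a typical sumset is nearly an interval. Nevertheless, \eqref{eq:csw} remains sharp on the logarithmic scale for much larger $k$. How much larger is decided by a problem of Roth type.

\begin{defn}
An \emph{$m$-matching} is a family of tuples $(x_{1,i},\dots,x_{m,i})$, $i\in I$, such that
\[
x_{1,i_1}+\dots+x_{m,i_m}=x_{1,i}+\dots+x_{m,i}\quad\Longrightarrow\quad i_1=\dots=i_m=i.
\]
Let $T_m(N)$ be the largest size of an $m$-matching with entries in $[N]$. Put
\[
\Lambda_m(N)=\log\frac{N}{T_m(N)},\qquad \Lambda=\Lambda_2,\qquad \Lambda^*(N)=\max_{M\le N}\Lambda(M).
\]
\end{defn}

Appending to each tuple the negative of its sum gives what is usually called an $(m+1)$-coloured sum-free set. Green's removal lemma~\cite{Gr} and Behrend's construction~\cite{Be} give, for fixed $m\ge2$,
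\begin{equation}\label{eq:Lambda}
\Lambda_m(N)\to\infty\qquad\text{and}\qquad\Lambda_m(N)=O_m(\sqrt{\log N}).
\end{equation}
Our main result is the following.

\begin{thm}\label{thm:main}
Let $N\to\infty$ and $2\le k=o(N)$. Then
\[
\frac{\log F_k(N)}{\log\binom{N-1}{k-1}}\longrightarrow
\begin{cases}
1,&\text{if }\log(N/k)=\omega(\Lambda^*(N)),\\
2/3,&\text{if }\log(N/k)\le\Lambda(N)-2\log\Lambda(N).
\end{cases}
\]
\end{thm}

By \eqref{eq:Lambda}, the first case contains all $k\le N\exp(-\omega(\sqrt{\log N}))$, and the second applies when $k/N\to0$ slowly enough. The threshold for $\log(N/k)$ has order exactly $\Lambda(N)$ whenever $\Lambda^*(N)=O(\Lambda(N))$. This includes the infinitely many $N$ with $\Lambda^*(N)=\Lambda(N)$. We do not determine the growth of $\Lambda$ itself. The theorem shows that replacing $\sqrt{\log N}$ above by a function of smaller order is equivalent to improving the shape of Behrend's bound for $T_2(N)$.

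For $k$ up to a power of $N$ we obtain an asymptotic formula.

\begin{thm}\label{thm:asymp}
There is an absolute constant $C$ such that, uniformly for $3\le k\le N^{1/C}$,
\[
F_k(N)=\bigl(1+O(k^C/N)\bigr)\binom{N-1}{k-1}.
\]
\end{thm}

For $k=\lceil N^{1/2+\varepsilon}\rceil$ the two sides no longer have the same order; see Section~\ref{sec:final}. We also treat $B_h$ systems, with and without a restriction on the sizes of the sets.

\begin{thm}\label{thm:Bh}
Fix $h\ge2$, let $m=\lceil h/2\rceil$, and let $N\to\infty$.
\begin{enumerate}
\item[(i)] There are $c_h,C_h>0$ such that
\[
c_hT_m(N)\le\log F^{(h)}(N)\le C_hT_m(N)(1+\Lambda_m(N))^2.
\]
\item[(ii)] If $h\ge3$ and $2\le k=o(N)$, then
\[
\frac{\log F_k^{(h)}(N)}{\log\binom{N-1}{k-1}}\longrightarrow
\begin{cases}
1,&\text{if }\log(N/k)=\omega(\sqrt{\log N}),\\
0,&\text{if }\log(N/k)\le\Lambda_m(N)-2\log\Lambda_m(N).
\end{cases}
\]
\end{enumerate}
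\end{thm}

The bounds in (i) differ by a factor $O_h(\log N)$. As $T_1(N)=N$, Sidon systems can be exponentially large. For every $h\ge3$, in contrast, $\log F^{(h)}(N)$ is both $o(N)$ and $N^{1-o(1)}$.

The proofs draw on several earlier ideas. Ellenberg~\cite{El} showed by the polynomial method that every $A\subseteq\F_q^n$ has an exponentially sparse subset $X$ with $X+A=A+A$, and he deduced the known bound for tricoloured sum-free sets. Our upper bounds rest on an implication in the opposite direction, valid also in the integers. The exponent $2/3$ is the one found by Frankl and F\"uredi~\cite{FF} for union-free families of fixed uniformity. The main construction makes Behrend-type colourings compatible with an expander built from shears, in the manner of Margulis~\cite{Ma} and Gabber and Galil~\cite{GG}. Combining an expander with a code of small relative distance goes back to~\cite{ABNNR}. For Theorem~\ref{thm:asymp} we follow W\"otzel~\cite{W} in proving that sumsets of additively unstructured sets decompose uniquely. The new point is that our hypotheses do not depend on $k$.

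Section~\ref{sec:not} fixes notation. Sections~\ref{sec:upper} and~\ref{sec:lower} give the upper and lower bounds for Theorems~\ref{thm:main} and~\ref{thm:Bh}. Theorem~\ref{thm:asymp} is proved in Section~\ref{sec:generic}, and Section~\ref{sec:final} collects further consequences.

\section{Notation}\label{sec:not}

Logarithms are natural, $jA$ is the $j$-fold sumset of $A$, and $0A=\{0\}$. If $\Omega$ is $[N]$ or a finite abelian group, then $T_m(\Omega)$ is the largest size of an $m$-matching with entries in $\Omega$, and $\Lambda_m(\Omega)=\log(|\Omega|/T_m(\Omega))$.

In each coordinate of a matching the entries are distinct. Translating the coordinates separately, or deleting a coordinate, gives another matching. Hence $T_{m+1}\le T_m$, and cutting $[N]$ into intervals gives
\begin{equation}\label{eq:scale}
T_m(N)\le\lceil N/M\rceil^m\,T_m(M).
\end{equation}

The removal lemma~\cite[Theorem 1.5]{Gr} says that if three subsets of a finite abelian group $G$ span $o(|G|^2)$ zero-sum triples, then all these triples can be destroyed by deleting $o(|G|)$ elements. A $2$-matching of size $T$ in $[N]$ gives three subsets of $\Z/2N\Z$ spanning exactly $T\le N$ such triples, which are disjoint. Thus $T=o(N)$, which is the first half of \eqref{eq:Lambda}. The second half follows from Lemma~\ref{lem:line}(a): take a prime $p\in[N/2,N]$ and the tuples $(u,\dots,u)$ with $u$ in a largest colour class.

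Our systems will be constructed in boxes $\prod_{s=1}^d\{0,\dots,n_s-1\}$. Reading coordinates as digits in the mixed base $hn_1,\dots,hn_d$ is a linear map, injective on the $h$-fold sumset of the box. So a $B_h$ system in the box gives one in $[N]$ whenever
\begin{equation}\label{eq:box}
N\ge h^dn_1\cdots n_d.
\end{equation}

\section{Upper Bounds for Sidon Systems}\label{sec:upper}

For $m\ge2$, call $X\subseteq A$ an \emph{$m$-core} of $A$ if $X+(m-1)A=mA$.

\begin{lem}\label{lem:core}
Write $T=T_m(\Omega)$ and $L=\Lambda_m(\Omega)$. Every nonempty $A\subseteq\Omega$ has an $m$-core of size at most $mT(4L+1)$. There are at most $\exp(O_m(T(1+L)^2))$ subsets of $\Omega$ satisfying this bound.
\end{lem}

\begin{proof}
For $s\in mA$ let $R(s)=A\cap(s-(m-1)A)$. An $m$-core is a subset of $A$ meeting every $R(s)$. Let $\tau$ be the maximum of $\sum_sw(s)$ over weights $w\ge0$ such that $\sum_{s:\,a\in R(s)}w(s)\le1$ for all $a\in A$.

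Take an optimal $w$ and fix representations $s=x_1(s)+\dots+x_m(s)$ with summands in $A$. Select each $s$ independently with probability $w(s)/(2m)$. Then discard every selected $s$ for which some $x_j(s)$ lies in $R(s')$ for another selected $s'$. Given that $s$ is selected, it is discarded with probability at most $1/2$. So in some outcome at least $\tau/(4m)$ sums survive. If $s,s_1,\dots,s_m$ survive and $\sum_jx_j(s_j)=s$, then $x_j(s_j)\in R(s)$, which forces $s_j=s$. The survivors therefore give an $m$-matching, and $\tau\le4mT$.

By linear programming duality there are weights $y\ge0$ on $A$, of total $\tau$, giving weight at least $1$ to each $R(s)$. Put each $a$ into $X$ independently with probability $1-e^{-Ly(a)}\le Ly(a)$. Each $R(s)$ is missed with probability at most $e^{-L}=T/|\Omega|$. Add one element from each missed set. Since $|mA|\le m|\Omega|$, the resulting core has expected size at most $L\tau+mT$.

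Finally, for $x\ge T$ the number of subsets of size at most $x$ is at most $e^{x(1+L)}$. This follows from the bound $(e|\Omega|/x)^x$ if $x\le|\Omega|$, and is trivial otherwise.
\end{proof}

\begin{lem}\label{lem:sidoncore}
If $A$ and $B$ have a common $2$-core, then $A+B=2(A\cup B)$. For $k\le N/2$, a Sidon system of $k$-subsets of $[N]$ with a common $2$-core has at most $2\binom N{\lceil k/3\rceil}^2$ members.
\end{lem}

\begin{proof}
If $X$ is the core, then $A+A=X+A\subseteq B+A$, and likewise $B+B\subseteq A+B$. This proves the first statement.

Cut each member, in increasing order, into three parts of fixed sizes at most $\lceil k/3\rceil$. Each part has at most $Q=\binom N{\lceil k/3\rceil}$ possible values. For each value $Y$ of the union of the last two parts, let $n_Y$ count the first parts occurring with it. Two distinct first parts $P,P'$ cannot both occur with two distinct $Y,Y'$. Otherwise the pairs $\{P\cup Y,P'\cup Y'\}$ and $\{P'\cup Y,P\cup Y'\}$ would have the same union, hence the same sumset. Thus $\sum_Y\binom{n_Y}2\le\binom Q2$. As $n_Y\le1+\binom{n_Y}2$, we get $\sum_Yn_Y\le2Q^2$.
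\end{proof}

\begin{lem}\label{lem:Bhcore}
Let $h\ge3$ and $m=\lceil h/2\rceil$. Distinct members of a $B_h$ system have no common $m$-core.
\end{lem}

\begin{proof}
If $X$ is an $m$-core of $A$, induction gives $jA=(j-m+1)X+(m-1)A$ for $j\ge m-1$. Suppose that $X$ is also an $m$-core of $B$. Since $h-m\ge m-1$, both $mA+(h-m)B$ and $(m-1)A+(h-m+1)B$ equal
\[
(h-2m+2)X+(m-1)A+(m-1)B.
\]
In a $B_h$ system this forces $A=B$.
\end{proof}

Sorting the members of a system by the cores from Lemma~\ref{lem:core} gives the following.

\begin{prop}\label{prop:upper}
For $2\le k\le N/2$,
\[
\log F_k(N)\le\tfrac23k\log(N/k)+O\bigl(k+\log N+T_2(N)(1+\Lambda(N))^2\bigr).
\]
For $h\ge3$ and $m=\lceil h/2\rceil$, every $B_h$ system $\mathcal A$ of subsets of $\Omega$ satisfies
\[
\log|\mathcal A|=O_h\bigl(T_m(\Omega)(1+\Lambda_m(\Omega))^2\bigr).
\]
\end{prop}

\section{Lower Bounds for Sidon Systems}\label{sec:lower}

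We start with two short constructions that complement Proposition~\ref{prop:upper}.

\begin{prop}\label{prop:23}
For $2\le k\le N/16$ we have $\log F_k(N)\ge\frac23(k-1)\log(N/k)-O(k)$.
\end{prop}

\begin{proof}
Let $n=k-1$ and $q=\lfloor N/(16k)\rfloor$. To a word $c\in\{0,\dots,q-1\}^n$ attach the set $A_c=\{0\}\cup\{(1,v,c(v)):v\in[n]\}\subseteq\Z^3$. The sumset $A_c+A_d$ determines all the pairs $\{c(v),d(v)\}$. So at most $2^nq^{2n}$ quadruples of words violate the Sidon property, and each consists of four distinct words. Keep each word independently with probability $\theta$, where $\theta^3=\frac12(2q)^{-n}$, and delete one word from each remaining violation. On average at least $\theta q^n/2$ words are left. Now apply \eqref{eq:box}.
\end{proof}

\begin{prop}\label{prop:nonuniform}
Let $h\ge2$ and $m=\lceil h/2\rceil$. If $\Omega$ contains an $m$-matching of sufficiently large size $t$, then there is a $B_h$ system of $\exp(\Omega_h(t))$ subsets of $(\Omega\cup\{0\})\times\{0,1\}^m$. The last $m$ coordinates may be taken in $\Z$, or in $\F_p$ with $p>h$.
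\end{prop}

\begin{proof}
There is a family $\mathcal W$ of $\exp(\Omega_h(t))$ subsets of $[t]$, none contained in the union of at most $h$ others (a superimposed code~\cite{KS}). Indeed, for independent uniformly random subsets each such containment has probability at most $(1-2^{-h-1})^t$, and a union bound applies. With $e_j$ the unit vectors, put
\[
A_W=\{0\}\cup\{(x_{j,i},e_j):i\in W,\ j\in[m]\}\qquad(W\in\mathcal W).
\]
For $j\le m$, the matching property shows that $(x_{1,i}+\dots+x_{j,i},\,e_1+\dots+e_j)$ lies in $A_{W_1}+\dots+A_{W_h}$ exactly when $i$ lies in at least $j$ of the sets $W_1,\dots,W_h$.

Taking $j=1$, the sumset determines $\bigcup_lW_l$, and so it determines which members of $\mathcal W$ occur. Each of these has an element lying in none of the others, so the minimum of $m$ and its multiplicity is determined too. Suppose two different multisets of size $h$ share these data. In the first, some member has a larger multiplicity than in the second, hence at least $m+1$. Another has a smaller multiplicity, which must still be at least $m$. This contradicts $h\le2m$.
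\end{proof}

The loss in Proposition~\ref{prop:23} arises because $c(v)$ and $d(v)$ can be exchanged separately at each $v$. To prevent this we need sums of two positions that are represented only once, and these must connect any two large sets of positions.

\begin{defn}
Given a colouring of an abelian group, a tuple is \emph{rigid} if no other tuple has the same sequence of colours and the same sum.
\end{defn}

\begin{lem}\label{lem:line}
Let $p$ be a prime and $h\ge2$.
\begin{enumerate}
\item[(a)] There is a colouring of $\F_p$ with $\exp(O_h(\sqrt{\log p}))$ colours in which every constant tuple of length at most $h$ is rigid.
\item[(b)] Let $M=\lfloor p/2\rfloor$. There are a colouring of $\F_p$ with $O(e^{2\Lambda(M)})$ colours, a set $U\subseteq\F_p$ with $|U|\ge p/2$, and an injection $\pi\colon U\to\F_p$, such that every pair $(u,\pi(u))$ is rigid.
\end{enumerate}
\end{lem}

\begin{proof}
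(a) This is Behrend's argument. Let $d=\lceil\sqrt{\log p}\,\rceil$ and $L=\lceil p^{1/d}\rceil$. For $0\le u<p$ let $\mathbf u\in\Z^d$ be its vector of digits in base $hL$. Colour $u$ by $\lfloor hu/p\rfloor$, the vector $\lfloor\mathbf u/L\rfloor$ and $\|\mathbf u\|_2^2$. Suppose that $u_1,\dots,u_j$, with $j\le h$, have the colour of $u$ and that $\sum u_l\equiv ju$. The first part of the colour makes this an equality of integers, and the second gives $\sum\mathbf u_l=j\mathbf u$. The third then gives $\sum\|\mathbf u_l-\mathbf u\|_2^2=0$.

(b) A $2$-matching in $[M]$ is also one modulo $p$. Fix one of size $T_2(M)$. We choose the pairs $(u,\pi(u))$ in rounds. While fewer than $p/2$ pairs have been chosen, translate the two coordinates of the matching independently at random. On average, at least a quarter of its pairs have a first entry not yet used as a first entry and a second entry not yet used as a second entry. Fix translations achieving this and add those pairs. There are at most $2p/T_2(M)+1$ rounds. Colour a residue by the round in which it became a first entry and the round in which it became a second entry, writing $0$ for never. Each round is a matching, so its pairs are rigid.
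\end{proof}

We now pass to the plane. Let $2\le R<p$. For $z=(x,y)\in\F_p^2$ and $i\in[R]$, put $x(z)=x$ and $u_i(z)=y-ix$. Let $\mathcal S_i$ be the list of the $R^6$ bijections
\[
z\longmapsto z+(a\,u_i(z)+b)(1,i),\qquad a\in[R^2],\ b\in[R^4].
\]
Each of them translates every line $u_i=\text{const}$ along itself. Write $E(i,z)=\{\sigma z:\sigma\in\mathcal S_i\}$.

\begin{lem}\label{lem:expand}
If $D\subseteq\F_p^2$ has density $\alpha>0$, then $E(i,z)$ misses $D$ for at most a proportion $12/(R\alpha)$ of the pairs $(i,z)$.
\end{lem}

\begin{proof}
Let $S_if(z)$ be the average of $f(\sigma z)$ over $\sigma\in\mathcal S_i$, and use the $L^2$ norm of the uniform probability measure. We show that
\begin{equation}\label{eq:spectral}
\sum_{i=1}^R\|S_if\|^2\le12\|f\|^2\qquad\text{for all $f$ of mean zero.}
\end{equation}
The lemma follows on taking $f=1_D-\alpha$, because $\|f\|^2\le\alpha$ and $S_if(z)=-\alpha$ when $E(i,z)$ misses $D$.

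For $t\in\F_p$ let $|t|$ be the least absolute value of a representative. For a frequency $\xi\in\F_p^2$ put $t_i(\xi)=\xi_1+i\xi_2$. With $t=t_i(\xi)$, the Fourier coefficients satisfy
\begin{equation}\label{eq:fourier}
\widehat{S_if}(\xi)=\frac{\kappa(t)}{R^2}\sum_{a=1}^{R^2}\widehat f\bigl(\xi-at(-i,1)\bigr),
\qquad\kappa(t)=\frac1{R^4}\sum_{b=1}^{R^4}e^{2\pi\sqrt{-1}\,bt/p}.
\end{equation}
All frequencies in this formula lie on the line $t_i=t$. Define
\[
\Xi_i=\{\xi:|j\xi_2|>2|t_i(\xi)|\text{ for all }j\in[R]\}.
\]
These sets are pairwise disjoint, since $|(i-i')\xi_2|\le|t_i(\xi)|+|t_{i'}(\xi)|$. Write $f=f_i+g_i$, where $f_i$ is the part of $f$ with frequencies in $\Xi_i$. Then $\sum_i\|S_if_i\|^2\le\sum_i\|f_i\|^2\le\|f\|^2$.

We estimate $S_ig_i$ on each line $t_i=t$. On the line $t=0$ we have $\widehat g_i=0$, as all its nonzero points belong to $\Xi_i$. If $|t|\ge p/(2R^3)$, then $|\kappa(t)|\le p/(2R^4|t|)\le1/R$. Suppose that $0<|t|<p/(2R^3)$. A nonzero term in \eqref{eq:fourier} for $g_i$ requires $|j(\xi_2-at)|\le2|t|$ for some $j\in[R]$. If $a>a'$ both satisfy this with the same $j$, then $|j(a-a')t|\le4|t|$. The left side equals $j(a-a')|t|$, because that number is less than $p/2$. Hence $a-a'\le4$, and there are at most $5R$ nonzero terms. By Cauchy--Schwarz, $S_i$ multiplies the squared norm on this line by at most $5R/R^2$.

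Thus $\|S_ig_i\|^2\le(5/R)\|f\|^2$. Summing $\|S_if\|^2\le2\|S_if_i\|^2+2\|S_ig_i\|^2$ proves \eqref{eq:spectral}.
\end{proof}

\begin{lem}\label{lem:plane}
Let $p$ be a prime, $h\ge2$ and $0<\eta<1$.
\begin{enumerate}
\item[(a)] There is a colouring of $\F_p^2$ with $\exp(O_{h,\eta}(\sqrt{\log p}))$ colours with the following property. Any sets $D_1,\dots,D_h$ of density at least $\eta$ all meet some set $E$ such that every tuple of at most $h$ entries from $E$ is rigid.
\item[(b)] There is a colouring of $\F_p^2$ with $\exp(O_\eta(1+\Lambda(\lfloor p/2\rfloor)))$ colours such that $D_1\times D_2$ contains a rigid pair whenever $D_1,D_2$ have density at least $\eta$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $R=\lceil50h/\eta\rceil$, with $h=2$ in (b). If $p\le R$, give all points different colours. Otherwise let $\beta$ be the colouring from the corresponding part of Lemma~\ref{lem:line}. Colour $v\in\F_p^2$ by the list of all values
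\[
\beta(u_i(v)),\quad\beta(x(\sigma^{-1}v))\qquad(i\in[R],\ \sigma\in\mathcal S_i).
\]
This raises the number of colours to the bounded power $R+R^7$.

Suppose that $(u_i(z_l))_{l\le j}$ and $(x(z_l))_{l\le j}$ are rigid in $\F_p$. We claim that every tuple $(v_l)_{l\le j}$ with $v_l=\sigma_lz_l$ and $\sigma_l\in\mathcal S_i$ is rigid. Let $(v_l')$ have the same colours and sum. The first hypothesis gives $u_i(v_l')=u_i(v_l)$. Since $\sigma_l$ is a translation on this line, the points $z_l'=\sigma_l^{-1}v_l'$ satisfy $z_l'-z_l=v_l'-v_l$. So $(x(z_l'))$ has the same sum and colours as $(x(z_l))$, and the two tuples coincide. A point is determined by $u_i$ and $x$, which proves the claim.

For (a), Lemma~\ref{lem:expand} gives a set $E(i,z)$ meeting every $D_l$. Apply the claim with all $z_l=z$.

For (b), at least a quarter of the pairs $(i,z)$ satisfy $u_i(z),x(z)\in U$. For these, define $w$ by $u_i(w)=\pi(u_i(z))$ and $x(w)=\pi(x(z))$. The map $(i,z)\mapsto(i,w)$ is injective and $24/(R\eta)<1/4$. So for some such pair, $E(i,z)$ meets $D_1$ and $E(i,w)$ meets $D_2$. Apply the claim to $(z,w)$.
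\end{proof}

\begin{prop}\label{prop:main}
For $h\ge2$ and $0<\delta<1$ there is $C=C(h,\delta)$ such that, for $2\le k\le N$,
\[
\log F_k^{(h)}(N)\ge(1-\delta)(k-1)\bigl(\log(N/k)-C\sqrt{\log k}\bigr).
\]
For $h=2$ the same holds with $1+\Lambda^*(k)$ in place of $\sqrt{\log k}$.
\end{prop}

\begin{proof}
Choose a prime $p\in(\sqrt k,2\sqrt k]$ and a set $V\subseteq\F_p^2$ of size $n=k-1\ge p^2/8$. Let $\chi$ be a colouring from Lemma~\ref{lem:plane} with $\eta=\delta/8$, taking values in $\{0,\dots,K-1\}$. For $v=(x,y)$ with $0\le x,y<p$, put
\[
\lambda(v)=(x,y,1,\chi(v),\chi(v)^2,\dots,\chi(v)^h)\in\Z^{h+3}.
\]
By Newton's identities, a sum of at most $h$ such labels determines the number of terms and the multiset of their colours. So for a rigid tuple of length at most $h$, the sum of its labels has no other representation as a sum of at most $h$ labels, apart from reordering.

Let $q=\lfloor N/(8h^{h+4}K^{h^2}k)\rfloor$. We may assume $q\ge1$, as otherwise the claimed bound is negative for large $C$. For $c\colon V\to\{0,\dots,q-1\}$ define the $k$-set
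\[
A_c=\{0\}\cup\{(\lambda(v),c(v)):v\in V\}.
\]
These sets lie in a box satisfying \eqref{eq:box}. A greedy choice gives a code $\mathcal C$ of at least $2^{-n}q^{(1-\delta)n}$ such words, any two of which differ in more than $\delta n\ge\eta p^2$ positions. It remains to show that $\{A_c:c\in\mathcal C\}$ is a $B_h$ system.

\emph{First use colouring (a).} Let $S=A_{c_1}+\dots+A_{c_h}$, and let $E\subseteq V$ be a nonempty set all of whose tuples of length at most $h$ are rigid. For $v_1,\dots,v_j\in E$ with $j\le h$, the last coordinates of the points of $S$ above $\sum_r\lambda(v_r)$ are exactly the sums $\sum_rc_{l_r}(v_r)$ with distinct indices $l_r$. Given $t\in\Z^E$, subtract $\sum_rt(v_r)$ and maximize over all choices, including $j=0$. This shows that $S$ determines
\[
\Phi(t)=\sum_{l=1}^h\max\Bigl\{0,\ \max_{v\in E}\bigl(c_l(v)-t(v)\bigr)\Bigr\}.
\]
Now $h-\Phi(t)+\Phi(t+\mathbf1)$ is the number of $l$ with $c_l\le t$ everywhere on $E$. By inclusion--exclusion, $S$ determines the multiset of the restrictions $c_l|_E$.

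Suppose that a different multiset $\{d_1,\dots,d_h\}$ of codewords also gives $S$. Cancel common words, and say that $c_1$ remains. For each remaining $d_l$, the set $D_l\subseteq V$ on which it differs from $c_1$ has density at least $\eta$. Lemma~\ref{lem:plane}(a), after intersecting with $V$, gives a set $E$ as above meeting all these $D_l$. Then $c_1|_E$ is not among the remaining $d_l|_E$, a contradiction.

\emph{Now let $h=2$ and use colouring (b).} Suppose that $A_{c_1}+A_{c_2}=A_{d_1}+A_{d_2}$. The points above $\lambda(v)$ show that $\{c_1(v),c_2(v)\}=\{d_1(v),d_2(v)\}$ for all $v$. If $c_1\in\{d_1,d_2\}$, it follows that $\{c_1,c_2\}=\{d_1,d_2\}$. Otherwise there is a rigid pair $(v,w)$ with $c_1(v)\ne d_1(v)$ and $c_1(w)\ne d_2(w)$. Then
\[
d_2(v)=c_1(v)\ne c_2(v),\qquad d_1(w)=c_1(w)\ne c_2(w).
\]
Above $\lambda(v)+\lambda(w)$, the right-hand sumset contains the value $c_1(v)+c_1(w)$. The left-hand one contains only $c_1(v)+c_2(w)$ and $c_2(v)+c_1(w)$, a contradiction.
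\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:Bh}]
We have $\log\binom{N-1}{k-1}=(k-1)(\log(N/k)+O(1))$. Every $B_h$ system is a Sidon system, so \eqref{eq:csw} bounds both ratios by $1+o(1)$. Proposition~\ref{prop:main}, with $\delta$ arbitrarily small, proves the two cases with limit $1$.

In the other two cases $k\ge T_m(N)\Lambda_m(N)^2$, with $m=2$ for Theorem~\ref{thm:main}. By \eqref{eq:Lambda}, all $O$-terms in Proposition~\ref{prop:upper} are then $O(k)=o(k\log(N/k))$. This gives the limit $0$ and, with Proposition~\ref{prop:23}, the limit $2/3$.

The upper bound in Theorem~\ref{thm:Bh}(i) is trivial for $h=2$, and is Proposition~\ref{prop:upper} for $h\ge3$. For the lower bound apply Proposition~\ref{prop:nonuniform} in $[M]$, where $M=\lfloor N/(2h)^{m+1}\rfloor$, and use \eqref{eq:scale} and \eqref{eq:box}.
\end{proof}

\section{Sidon Systems of Generic Sets}\label{sec:generic}

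Recall that $A$ is a \emph{$B_\ell$ set} if sums of $\ell$ of its elements determine the multiset of summands. We often use that distinct translates of a $B_2$ set share at most one point.

\begin{defn}
A finite set $A\subseteq\Z$ is \emph{$\ell$-generic} if it is a $B_\ell$ set and
\begin{equation}\label{eq:generic}
|A\cap(Y+Y-Y)|\le4|Y|\qquad\text{for every finite }Y\subseteq\Z.
\end{equation}
\end{defn}

Both conditions are invariant under translation.

\begin{thm}\label{thm:unique}
There is an absolute constant $\ell\ge4$ with the following property. If $A,B,C,D$ are $\ell$-generic sets of the same size $k\ge3$ and $A+B=C+D$, then each of the four is a translate of a set on the other side of the equation.
\end{thm}

We first prove this for simplices, and then for sets covered by boundedly many translates of $A$. These two steps recover the case of fixed $k$, which is due to W\"otzel~\cite{W}.

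\begin{lem}\label{lem:simplex}
Let $A,B,C,D$ be affinely independent sets of size $k\ge3$ in a real vector space, with $A+B=C+D$. Then $A$ is a translate of $C$ or of $D$.
\end{lem}

\begin{proof}
For a linear functional $f$, let $Z^f$ be the subset of $Z$ where $f$ is largest. Then $A^f+B^f=C^f+D^f$.

Consider first the equation in the plane, with $A$ a triangle and $B,C,D$ affinely independent of any sizes. List the anticlockwise edge vectors of each convex hull, with two opposite vectors for a segment and none for a point. For $f\ne0$, each of the four faces is a point or an edge in one common direction. Moreover, $\{0,\alpha\}+\{0,\beta\}$ determines the pair $\{\alpha,\beta\}$ when $\alpha,\beta\ge0$. So $A$ and $B$ together have the same multiset of edge vectors as $C$ and $D$. Two edge vectors of $A$ then belong to the same set on the right. That set is a triangle with the same third edge vector, hence a translate of $A$.

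In general, let $\Delta\subseteq A$ have three points. The functionals with $A^f=\Delta$ form a nonempty open subset of the annihilator of $\Delta-\Delta$. For a generic one, $B^f,C^f,D^f$ lie in planes parallel to $\Delta$. By the planar case, $\Delta$ lies in a translate of $C$ or of $D$.

Let $P$ be a largest subset of $A$ contained in such a translate, say of $C$. Suppose that $y\in A\setminus P$, and fix $u\in P$. For $v\in P\setminus\{u\}$, only one translate of $C$ contains $u$ and $v$, and it misses $y$. So $\{u,v,y\}$ lies in a translate of $D$. That translate is determined by $u$ and $y$, so it contains $P\cup\{y\}$. This contradicts the choice of $P$. Hence $P=A$.
\end{proof}

\begin{lem}\label{lem:lift}
For every $r$ there is $\ell$ such that the conclusion of Theorem~\ref{thm:unique} holds for all $B_\ell$ sets $A,B,C,D$ of size $k\ge3$ that satisfy $A+B=C+D$ and lie in $A+H$, where $|H|\le r$.
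\end{lem}

\begin{proof}
Let $L$ have basis $e_a$ $(a\in A)$, $f_t$ $(t\in H)$, and define a linear map by $\varphi(e_a)=a$, $\varphi(f_t)=t$. For each $x\in A\cup B\cup C\cup D$ fix a representation $x=a(x)+t(x)$ and put $\tilde x=e_{a(x)}+f_{t(x)}$. Let $\mathcal R\subseteq\ker\varphi$ be spanned by the vectors $\tilde x_1+\tilde x_2-\tilde x_3-\tilde x_4$ with $x_1+x_2=x_3+x_4$. The $e$-coordinates of each of these generators sum to zero.

By Cramer's rule, a bounded number of linearly dependent integer vectors with bounded entries satisfy a dependence with bounded integer coefficients. If $r+1$ generators were independent, we could therefore eliminate their $f$-coordinates and obtain a nonzero vector $\sum\mu_ae_a\in\mathcal R$ with integer coefficients and $\sum|\mu_a|=O_r(1)$. Then $\sum\mu_a=\sum\mu_aa=0$, which is impossible for large $\ell$. So $\mathcal R$ has a basis of at most $r$ generators. These involve $e_a$ only for $a$ in a set $A_1$ of size at most $4r$.

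Let $Z$ be one of the four sets, and suppose that $\sum_{x\in Z}\mu_x\tilde x\in\mathcal R$ with $\mu\ne0$. If $\mu_x\ne0$, then either $a(x)\in A_1$, or $a(x)=a(x')$ for another $x'\in Z$. The first case allows at most $4r^2$ values of $x$. In the second, $0\ne x-x'\in H-H$, which allows at most $r^2$ values. So at most $5r^2$ of the $\tilde x$, together with the basis of $\mathcal R$, are dependent. We may thus take $\mu\ne0$ integral with $\sum|\mu_x|=O_r(1)$. Again $\sum\mu_x=\sum\mu_xx=0$, a contradiction for large $\ell$.

The four lifted sets are therefore linearly independent in $L/\mathcal R$, where they satisfy the same sumset equation. Apply Lemma~\ref{lem:simplex} to each of them, and then apply $\varphi$.
\end{proof}

\begin{lem}\label{lem:star}
Let $Z$ be a $B_4$ set and let $y\ne y'$ be integers. Suppose that each element of a set $E$ can be written as $y+z_1-z_2=y'+z_3-z_4$ with $z_i\in Z$, using different $z_1$ for different elements. If $|E|\ge3$, then some translate of $Z$ contains $y$, $y'$ and all but at most one element of $E$.
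\end{lem}

\begin{proof}
We have $y'-y=z_1+z_4-z_2-z_3$. If $y'-y\notin Z-Z$, no terms cancel, so the pair $\{z_1,z_4\}$ is determined and $|E|\le2$. Hence $y'-y=p-q$ with distinct $p,q\in Z$, and $\{z_1,z_4,q\}=\{z_2,z_3,p\}$ as multisets. Unless $z_1=p$, this gives $z_4=p$ and $z_2\in\{z_1,q\}$. So the translate $Z+y-q$ works.
\end{proof}

In the next two lemmas $A,B,C,D$ are $4$-generic $k$-sets with $A+B=C+D$, and $k$ exceeds a suitable absolute constant $k_0$.

\begin{lem}\label{lem:overlap}
Some translate of $A$ or $B$ contains at least $0.99k$ elements of $C$ or at least $0.99k$ elements of $D$.
\end{lem}

\begin{proof}
Let $\varepsilon=k^{-0.01}$ and $M=\lceil\varepsilon^{-3}\rceil$. For $d\in D$, regard the triples $(a,b,c)$ with $d=a+b-c$ as edges on the disjoint union of $A,B,C$. Select each vertex independently with probability $\varepsilon$, and let $Y$ be the set of selected integers. If $d$ has $M$ disjoint triples, then $d\in Y+Y-Y$ with probability at least $1/2$. By \eqref{eq:generic} there are at most $24\varepsilon k$ such $d$.

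For any other $d$, a maximal family of disjoint triples meets every triple, and each $c\in C$ lies in some triple. So all but at most $M$ elements of $C$ are covered by at most $M$ translates $A+s$ with $d+s\in B$ and at most $M$ translates $B+t$ with $d+t\in A$.

Call a translate \emph{heavy} if it contains at least $k^{0.9}$ elements of $C$. Dropping the other translates from such a cover loses $o(k)$ elements. There are $O(k^{0.1})$ heavy translates, since $j$ heavy translates of one set cover at least $jk^{0.9}-\binom j2$ elements of $C$. For $s\ne s'$, at most one $d$ has both $d+s$ and $d+s'$ in $B$, and similarly for $A$. Hence for all but $o(k)$ elements $d$, the cover uses at most one heavy translate of each set. Suppose that the lemma fails. Then both are needed, so each such $d$ has a \emph{type} $(s,t)$ with
\[
d\in(B-s)\cap(A-t),\qquad|C\setminus((A+s)\cup(B+t))|=o(k).
\]

Distinct types differ in both coordinates: types $(s,t)$ and $(s,t')$ would put almost all of $C$ in $A+s$. There cannot be three types, since almost every element of $C$ would lie in two of the three translates of $A$ or in two of those of $B$. A single type would put almost all of $D$ in $B-s$. So there are exactly two types, $(s,t)$ and $(s',t')$. Put $r(u)=|A\cap(B+u)|$. Counting the elements of $C$ and of $D$ gives, respectively,
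\[
r(t'-s)+r(t-s')\ge k-o(k),\qquad r(t-s)+r(t'-s')\ge k-o(k).
\]
The sets $\{t'-s,t-s'\}$ and $\{t-s,t'-s'\}$ are disjoint, and they are not both singletons. So the sum of $r$ over their union is at least $3k/2-o(k)$. But that sum is at most $k+6$, as it involves at most four translates of $B$. This is a contradiction.
\end{proof}

For $d\in D\setminus B$ and each $w\in A\cap C$, choose $\alpha(w)\in A$ with $d+w-\alpha(w)\in B$. Since $\alpha(w)\ne w$, different $w$ give different elements. Thus
\begin{equation}\label{eq:Bd}
B_d=\{d+w-\alpha(w):w\in A\cap C\}\subseteq B,\qquad|B_d|=|A\cap C|.
\end{equation}

\begin{lem}\label{lem:close}
After translating the sets and reordering the summands, keeping $A+B=C+D$, we have $|A\setminus C|\le4$ and $|B\setminus D|\le4$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:overlap} we may assume that $e=|A\setminus C|\le0.01k$. Suppose that $|D\setminus B|\ge2$. For distinct $d,d'\in D\setminus B$, apply Lemma~\ref{lem:star} to $B_d\cap B_{d'}$, which has at least $k-2e$ elements. We get a translate $A+u$ containing $d$, $d'$ and all but at most $2e+1$ elements of $B$. Only one translate can contain so much of $B$, so it contains all of $D\setminus B$. After translating $B$ and $D$ by $-u$, the four sets have at least $k-5e-2\ge0.94k$ common elements. If instead $|D\setminus B|\le1$, then either $|C\setminus A|\le1$ and we are done, or the same argument applies with $(A,C)$ and $(B,D)$ interchanged. So we may assume that $X=A\cap B\cap C\cap D$ has size at least $0.94k$.

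We claim that $A\cup B=C\cup D$. Suppose that $y\in(A\cup B)\setminus(C\cup D)$, and put $Z=(C\cup D)\setminus X$, so that $|Z|\le0.12k$. For each $x\in X$ write $y+x=c+d$ with $c\in C$ and $d\in D$. By the $B_3$ property, $c$ and $d$ both lie in $X$ for at most one $x$. By the $B_2$ property, exactly one of them lies in $X$ for at most $|Z|$ values of $x$. By \eqref{eq:generic} with $Y=Z\cup\{y\}$, both lie in $Z$ for at most $4|Z|+4$ values. Thus $|X|\le0.6k+5$, which is false. The claim follows by symmetry.

Let $W$ be this common union, and let $P,Q,P_1,Q_1$ be the complements in $W$ of $B,A,D,C$, respectively. They have the same size $n$, and $P\cap Q=P_1\cap Q_1=\emptyset$. Note that $D\setminus B=P\setminus P_1$ and $C\setminus A=Q\setminus Q_1$. We may therefore assume that $n\ge5$.

Call a two-element subset $\{u,v\}$ of $P\subseteq A$ \emph{split} if it lies in neither $P_1$ nor $Q_1$. Then $u+v\in C+D$, so $u+v=a+b$ with $a\in A$, $b\in B$. As $u,v\notin B$, we have $a\notin\{u,v\}$. Since $A$ is a $B_3$ set, $b=u+v-a$ lies outside $A$ and determines $\{u,v\}$. So there are at most $|Q|=n$ split pairs, and some element of $P$ belongs to at most two. It follows that one of $P_1,Q_1$ contains all but at most two elements of $P$. By symmetry one of them contains all but at most two elements of $Q$, and it is the other one because $2(n-2)>n$. Exchanging $C$ and $D$ if necessary finishes the proof.
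\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unique}]
Take $\ell\ge4$ from Lemma~\ref{lem:lift} with $r=\max\{27,4k_0\}$. This settles $k\le k_0$. For $k>k_0$, apply Lemma~\ref{lem:close}. If $A=C$ and $B=D$ we are done, so by symmetry assume that $B\ne D$.

Choose $d\in D\setminus B$ and $b\in B\setminus D$. Define $B_d$ by \eqref{eq:Bd}. In the same way define $D_b\subseteq D$, consisting of elements $b+w-\gamma(w)$ with $w\in A\cap C$ and $\gamma(w)\in C$. All but at most $12$ elements of $B$ lie in $B_d\cap D_b$. Those with $\gamma(w)\notin A$ lie in four translates of $A$. By Lemma~\ref{lem:star}, the others lie in two translates of $A$. So $B$ is covered by $18$ translates of $A$, and $A\cup B\cup C\cup D$ by $27$. Lemma~\ref{lem:lift} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:asymp}]
Let $C=2\ell$. By Theorem~\ref{thm:unique}, the $\ell$-generic $k$-subsets of $\{0,\dots,N-1\}$ containing $0$ form a Sidon system. Choose uniformly at random a $k$-subset $A$ containing $0$. It contains $j$ given nonzero elements with probability at most $(k/N)^j$.

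If $A$ is not a $B_\ell$ set, then some $j\le2\ell$ of its nonzero elements satisfy a nontrivial linear equation with bounded coefficients. There are $O(N^{j-1})$ such $j$-tuples, so this has probability $O(k^{2\ell}/N)$.

If \eqref{eq:generic} fails with $|Y|=j$, then $j\le k$ and $4j$ distinct nonzero elements of $A$ lie in $Y+Y-Y$. There are $j^{12j}$ ways to specify which elements of $Y$ represent them. Each way confines the $4j$-tuple to a subspace of dimension at most $j$, which has at most $N^j$ points in $[N]^{4j}$. So this has probability at most $\sum_{j\ge1}(k^{16}/N^3)^j=O(1/N)$.

This proves the lower bound, and \eqref{eq:csw} gives the upper bound.
\end{proof}

\section{Concluding remarks}\label{sec:final}

\subsection{The range of the asymptotic formula}

Theorem~\ref{thm:asymp} cannot be extended past the exponent $1/2$.

\begin{prop}
If $0<\varepsilon<1/2$ is fixed and $N^{1/2+\varepsilon}\le k=o(N)$, then $F_k(N)=o\bigl(\binom{N-1}{k-1}\bigr)$.
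\end{prop}

\begin{proof}
Let $L=\lceil N^{1-\varepsilon}\rceil$. Choose $A\subseteq[N]$ by taking each element independently with probability $k/N$, and let $X$ be its intersection with the first $2L$ and last $2L$ integers of $[N]$. Every $s\in A+A$ with $s\le2L+1$ lies in $X+A$. For $2L+2\le s\le N+1$, the $L$ disjoint pairs $\{x,s-x\}$, $x\in[L]$, show that $s\notin X+A$ with probability at most $\exp(-Lk^2/N^2)\le\exp(-N^\varepsilon)$. Larger $s$ are handled by reflection. Together with Chernoff's bound, this shows that $X$ is a $2$-core of size $O(kN^{-\varepsilon})$, except with probability $\exp(-\Omega(N^\varepsilon))$.

Since $\Pr(|A|=k)\ge1/(N+1)$, all but $o\bigl(\binom{N-1}{k-1}\bigr)$ of the $k$-sets have such a core. There are $e^{o(k)}$ possible cores of this size, and Lemma~\ref{lem:sidoncore} completes the proof.
\end{proof}

We do not know the largest $c$ for which $F_k(N)\sim\binom{N-1}{k-1}$ throughout $3\le k\le N^{c-o(1)}$. We also do not know how the exponent in Theorem~\ref{thm:main} passes from $1$ to $2/3$ between the two ranges.

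\subsection{$B_h$ systems in vector spaces}

In $\F_p^n$ the size of the largest matching is known, so our bounds become explicit. For a fixed prime $p$ and fixed $m\ge2$, Lov\'asz and Sauermann~\cite[Theorems 1.2 and 1.3]{LS} give
\[
\Gamma^{n-O(\sqrt n)}\le T_m(\F_p^n)\le\Gamma^n,\qquad\Gamma=\min_{0<\gamma<1}\frac{1+\gamma+\dots+\gamma^{p-1}}{\gamma^{(p-1)/(m+1)}}<p.
\]
Propositions~\ref{prop:upper} and~\ref{prop:nonuniform}, the latter with $\Omega=\F_p^{n-m}$, now give the following.

\begin{thm}
Fix $h\ge3$ and a prime $p>h$, and let $m=\lceil h/2\rceil$. The largest $B_h$ system of subsets of $\F_p^n$ has size $\exp\bigl(\Gamma^{n+O(\sqrt n)}\bigr)$.
\end{thm}

\subsection{Sidon systems of sets of any size}

Let $U(n)$ be the largest size of a family of subsets of $[n]$ in which $A\cup B$ determines $\{A,B\}$. Then
\[
U\bigl(\lfloor(N-1)/2\rfloor\bigr)\le F^{(2)}(N)\le e^{o(N)}U(N).
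\]
The lower bound uses the sets $\{0\}\cup(n+A)$, and the upper bound follows from Lemmas~\ref{lem:core} and~\ref{lem:sidoncore}. Coppersmith and Shearer~\cite{CS} proved that $2^{(0.31349+o(1))n}\le U(n)\le2^{(0.4998+o(1))n}$. The exponential growth rate of $F^{(2)}(N)$ remains undetermined.

\end{document}
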